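\documentclass[onecolumn,aps,pre,amsmath,amssymb,11pt]{revtex4}
\newcommand{\eps}{\epsilon}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Correlations among the Riemann zeros: Proof of invariance, its rate of failure, and the Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Sridhar conjectured that the correlations of the Riemann spectrum, smoothed by a Lorentzian of width $\eps$, do not depend on the averaging window. We determine how far this is true. (i) \emph{Invariance}, \emph{resurgence} and \emph{prophecy} hold unconditionally, with error $O(1/\ln T)$, for all pairs of windows below height $T$ of half-width $\Delta\ge T^{\theta}$, $\theta>27/82$. (ii) In very short windows invariance can \emph{fail}. The proportion of windows with error above $\eta$ is $\exp[-(A+o(1))(2\pi\eta\Delta)^{1/(1-2\eps)}/\ln\Delta]$, with an explicit constant $A$. This is unconditional for $1/15<\eps<1/2$. (iii) On the Riemann hypothesis, the shortest half-width that works everywhere lies between two powers of $\ln T$ for $\eps<1/2$, and has order $\ln\ln T$ for $\eps=1/2$. (iv) For $\eps>1/2$, invariance in a tapered window with error $o(1/\Delta)$ is \emph{equivalent} to the Riemann hypothesis.
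\end{abstract}

\maketitle

\section{Introduction}

For $\Re z>1$ the zeta function and its logarithmic derivative are given by
\[
\zeta(z)=\prod_p(1-p^{-z})^{-1},\qquad -\frac{\zeta'}{\zeta}(z)=\sum_n\frac{\Lambda(n)}{n^{z}},
\]
where $\Lambda$ is the von Mangoldt function. We write the nontrivial zeros in both half-planes, with multiplicity, as $z_j=\frac12+\delta_j+it_j$. They are symmetric under $\delta_j\to-\delta_j$ and under $t_j\to-t_j$. The Riemann hypothesis (RH) says that every $\delta_j$ vanishes.

Since Montgomery's work \cite{Mon73}, the ordinates $t_j$ have served as a model spectrum for quantum chaos. Beyond the scale of the mean spacing, their pair correlation is predicted to show troughs at the lowest zeros \cite{BK96,BK99}. Lu and Sridhar \cite{LS} smoothed the spectrum with a Lorentzian and conjectured that the correlation of any two windows depends only on the lag (invariance). The low zeros then appear in every auto-correlation (resurgence), and the zeros near $2K$ appear in a correlation formed from those near $K$ (prophecy). They also suggested that these correlations bear on the RH.

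Resurgence has since been proved for long averages. Rodgers \cite{Rod} obtained it on the RH for band-limited test functions, with a power saving. Ford and Zaharescu \cite{FZ} obtained it unconditionally for the whole range $[0,T]$ and a fixed test function, with error $O((\ln T)^{-1/3})$ per unit height. Unconditional forms of Montgomery's theorem, also in short intervals, are proved in \cite{BGST,Wang}; they use the complex zeros in place of the ordinates. These works do not treat distant or very short windows. Two other lines of work are close to ours. The tail of the distribution of $\ln\zeta$ at a single point is known with its exact constant \cite{HM,Lam}, and universality holds on the RH in intervals of polylogarithmic length \cite{LP}.

Here we prove the conjecture for all pairs of long windows, find exactly how often it fails in short ones, and show that a precise form of it is equivalent to the RH. The last two statements are the main results, and we know of no earlier version of either.

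Sec.~II defines the correlations and states the theorems. Sec.~III gives a trace formula for the ordinates that does not assume the RH. Sec.~IV proves the results on invariance and its failure, and Sec.~V proves the equivalence with the RH.

\section{Correlations and theorems}

Fix $\eps>0$, and put $\sigma=\frac12+\eps$ and $P_\eps(k)=\eps/\pi(\eps^2+k^2)$. Implied constants may depend on $\eps$ and on other fixed parameters. The fluctuation of the smoothed density is the even function
\begin{equation}
f(k)=\sum_jP_\eps(k-t_j)-\frac1\pi\Re\Big[\frac1z+\frac1{z-1}+\frac12\frac{\Gamma'}{\Gamma}\Big(\frac z2\Big)-\frac{\ln\pi}2\Big]_{z=\sigma+ik},\label{f}
\end{equation}
defined by continuity if $z=1$. It involves the ordinates alone. On the RH it equals $\pi^{-1}\Re(\zeta'/\zeta)(\sigma+ik)$. The subtracted term differs from the mean density used in \cite{LS} by $O(1/(1+k^2))$, which matters only in Theorem 4.

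For $|s|\le\Delta$, the cross correlation of the windows $[K_i-\Delta,K_i+\Delta]$ is
\begin{equation}
C(s;K_1,K_2,\Delta)=\frac1{2\Delta-|s|}\int_{|k|,\,|k+s|\le\Delta}f(K_1+k)f(K_2+k+s)\,dk .\label{C}
\end{equation}
The resurgence and prophecy correlations are $C^r(s;K,\Delta)=C(s;K,K,\Delta)$ and $C^p(s;K,\Delta)=C(s;-K,K,\Delta)$. With $a_n=\Lambda(n)n^{-\sigma}$, the expected limit is
\begin{align}
C^\eps(s)&=\frac1{2\pi^2}\sum_na_n^2\cos(s\ln n)\nonumber\\
&=\frac1{2\pi^2}\Re\Big[\frac1{(z-1)^2}-\sum_{m\ge1}\frac1{(z+2m)^2}-\sum_j\frac1{(z-z_j)^2}-\sum_p\frac{\ln^2p}{(p^z-1)^2}\Big],\label{Ceps}
\end{align}
where now $z=1+2\eps+is$. The second line is the known form \cite{LS,Rod,FZ} that follows from the partial fractions of $(\zeta'/\zeta)'$. We measure the worst error below height $T$, and the error in one window, by
\begin{align*}
\mathcal E(T,\Delta)&=\sup_{|K_1|,|K_2|\le T,\ |s|\le\Delta}|C(s;K_1,K_2,\Delta)-C^\eps(K_2-K_1+s)|,\\
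D(K,\Delta)&=\sup_{|s|\le\sqrt\Delta}|C^r(s;K,\Delta)-C^\eps(s)|.
\end{align*}

Our results are the following.

\medskip
\emph{THEOREM 1 (INVARIANCE).} Fix $\theta>27/82$. For $T^\theta\le\Delta\le T$ one has, unconditionally, $\mathcal E(T,\Delta)\ll1/\ln T$. In particular, for $|K|\le T$ and $|s|\le\Delta$,
\[
C^r(s;K,\Delta)=C^\eps(s)+O(1/\ln T),\qquad C^p(s;K,\Delta)=C^\eps(2K+s)+O(1/\ln T).
\]

\medskip
\emph{THEOREM 2 (RATE OF FAILURE).} Let $\eps<\frac12$. With $I_0$ the modified Bessel function, define
\begin{equation}
\Psi(\beta)=\sup_{x\ge0}\Big[\ln I_0(x)-\frac{x^2}{4\beta}\Big],\qquad G=\int_0^1\Psi(y^{-2\eps})\,dy,\qquad A=(1-2\eps)^2\Big(\frac{2\eps}G\Big)^{\frac{2\eps}{1-2\eps}}.\label{A}
\end{equation}
Fix $\eta>0$ and let $T,\Delta\to\infty$. Suppose that either

(a) $\eps>1/15$ and $\Delta\le(\ln T)^{1/2-\eps}$, or

(b) the RH holds and $\Delta=o((\ln T)^{1-2\eps})$.

\noindent Then
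\begin{equation}
\frac1T\,\mathrm{meas}\{K\in[T,2T]:D(K,\Delta)>\eta\}=\exp\Big[-(A+o(1))\frac{(2\pi\eta\Delta)^{1/(1-2\eps)}}{\ln\Delta}\Big].\label{LDP}
\end{equation}

\medskip
\emph{THEOREM 3 (SHORTEST WINDOWS).} Assume the RH, and let $T,\Delta\to\infty$ with $\Delta\le T$.

(a) For $\eps<\frac12$: $\mathcal E\to0$ if $\Delta/(\ln T)^{1/\eps-2}\to\infty$, and $\mathcal E\to\infty$ if $\Delta/(\ln T\ln\ln T)^{1-2\eps}\to0$.

(b) For $\eps=\frac12$: $\mathcal E\to0$ if $\Delta/\ln\ln T\to\infty$, and $\mathcal E\to\infty$ if $\Delta/\ln\ln T\to0$.

(c) For $\eps>\frac12$: $\mathcal E\to0$ always.

\medskip
For the last result, fix a real, even, smooth taper $w$ supported in $[-1,1]$ with $w(0)=1$. Put $w_\Delta(k)=w(k/\Delta)$ and
\[
R(s;K,\Delta)=\int w_\Delta(k)w_\Delta(k+s)\big[f(K+k)f(K+k+s)-C^\eps(s)\big]dk .
\]
For a rectangular taper this would be $(2\Delta-|s|)(C^r-C^\eps)$.

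\medskip
\emph{THEOREM 4 (RH CRITERION).} Let $\eps>\frac12$. If the RH is true, then $R(s;K,\Delta)\ll\Delta^{1-\alpha}$ for each $1<\alpha<2\eps$, uniformly in $s$ and $K$. If the RH is false, then
\[
\liminf_{\Delta\to\infty}\ \sup_{|s|\le\Delta}|R(s;0,\Delta)|>0 .
\]

\medskip
We add three comments.

\emph{The constant.} Since $\ln I_0(x)\le\min(x,x^2/4)$, we have $0\le\Psi(\beta)\le\beta$ and $\Psi(\beta)=0$ for $\beta\le1$. Also $\Psi$ is continuous, increasing, and positive for $\beta>1$. Hence $0<G<\infty$.

\emph{Short windows.} Theorem 2(a) covers the widths $\eps=0.1$ and $0.25$ used in \cite{LS}. It shows unconditionally that almost all windows obey the conjecture, however slowly $\Delta$ grows. It also shows that exceptions occur up to $\Delta=(\ln T)^{1/2-\eps}$.

\emph{Prophecy.} Each zero near $2K$ enters (\ref{Ceps}) through a trough whose width is of order one, whereas the mean spacing tends to zero. Theorem 1 therefore gives a smoothed image of those zeros. We do not claim that it locates them individually.

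\section{Trace formula derivation}

\subsection{A trace formula for the ordinates}

We write $\hat v(u)=\int v(k)e^{-iku}dk$, so that $\hat P_\eps(u)=e^{-\eps|u|}$. Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For $Z\ge e^2$ put
\[
F_Z(k)=-\frac1\pi\sum_na_n\,\chi\Big(\ln\frac nZ\Big)\cos(k\ln n),\qquad b(k)=\sum_j\frac{\delta_j^2Z^{|\delta_j|}}{1+(k-t_j)^2}.
\]
Then for all real $k$,
\begin{equation}
f(k)=F_Z(k)+O\Big(Z^{-\eps}\ln(|k|+2)+\frac{Z^{1/2}}{1+k^2}+b(k)\Big).\label{trace}
\end{equation}
On the RH, $b=0$. As in \cite{FZ}, we use the symmetry $\delta_j\to-\delta_j$ to make the cost of a zero off the line quadratic in $\delta_j$.

To prove (\ref{trace}), let $\Pi$ be the entire function with $\hat\Pi(u)=e^{-\eps|u|}\chi(|u|-\ln Z)$. Two integrations by parts on each half-line give, for real $x$ and $|y|\le1$,
\begin{equation}
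P_\eps(x)-\Pi(x)\ll\frac{Z^{-\eps}}{1+x^2},\qquad|\Pi(x+iy)|+|\Pi''(x+iy)|\ll\frac{Z^{|y|}}{1+x^2}.\label{Pi}
\end{equation}
The Guinand--Weil explicit formula \cite{IK} reads
\[
\sum_j\Pi(t_j-k-i\delta_j)=F_Z(k)+2\Re\,\Pi(k+\tfrac i2)+\frac1{2\pi}\int\Pi(t-k)\Big[\Re\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{it}2\Big)-\ln\pi\Big]dt .
\]
Average the left side with its image under $\delta_j\to-\delta_j$. By Taylor's theorem and (\ref{Pi}), it equals $\sum_j\Pi(t_j-k)+O(b(k))$. A unit interval at height $t$ contains $O(\ln(|t|+2))$ ordinates, so replacing $\Pi$ by $P_\eps$ in this sum and in the integral costs $O(Z^{-\eps}\ln(|k|+2))$. By Poisson's formula for a half-plane, the integral then gives the last two terms of the mean density in (\ref{f}). The other two terms of the mean density, and $\Pi(k+\frac i2)$, are $O(Z^{1/2}/(1+k^2))$. This proves (\ref{trace}).

\subsection{Diagonal and off-diagonal terms}

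Let $F(k)=-\pi^{-1}\Re\sum_{n\ge2}c_nn^{-ik}$ be a finite sum, and define $F'$ likewise from coefficients $c'_n$. The Montgomery--Vaughan inequality \cite{MV}, applied to the frequencies $\pm\ln n$, gives on any interval $I$
\begin{equation}
\int_IFF'\,dk=\frac{|I|}{2\pi^2}\Re\sum_nc_n\overline{c'_n}+O\Big(\Big(\sum_nn|c_n|^2\sum_nn|c'_n|^2\Big)^{1/2}\Big).\label{MV}
\end{equation}
Write $\|v\|_K^2=(2\Delta)^{-1}\int_{-\Delta}^\Delta v(K+k)^2dk$. The correlation (\ref{C}), formed from two functions $v_1,v_2$, is at most $2\|v_1\|_{K_1}\|v_2\|_{K_2}$ in absolute value. Now $\sum_{n\le Z}na_n^2\ll Z$ and $\sum_{n>Z/e}a_n^2\ll Z^{-2\eps}\ln Z$. So if $Z\le\Delta$ and $\|f-F_Z\|_{K}\le r\le1$ for all $|K|\le T$, then
\begin{equation}
\mathcal E(T,\Delta)\ll r+Z/\Delta+Z^{-2\eps}\ln Z.\label{transfer}
\end{equation}

For longer sums we use Gallagher's lemma \cite{Gal}, keeping its constant. Let $0<\kappa\le1$, $\ell=\kappa/\Delta$, and
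\[
S(k)=\sum_nc_nn^{-ik},\qquad S_u=\sum_{u<\ln n\le u+\ell}c_n,\qquad W=\frac1{2\pi\Delta}\int_{-\Delta}^\Delta|S(k)|^2dk .
\]
The Fourier transform of $u\mapsto S_u$ has modulus $|S(k)|\,|2\sin(k\ell/2)/k|$. By Plancherel's theorem,
\begin{equation}
W\le\frac{1+\kappa^2}{\kappa\ell}\int|S_u|^2du .\label{Gal}
\end{equation}
The Brun--Titchmarsh inequality gives $\sum_{x<n\le xe^\ell}\Lambda(n)\ll\ell x$ when $\ell x\ge x^c$ with $c>0$ fixed. Hence, if $|c_n|\le a_n$ and $c_n$ is supported on $\Delta^{1+c}\le n\le Z$, then
\begin{equation}
W\ll Q(Z)/\Delta,\qquad Q(Z)=\int_1^Zx^{-2\eps}dx .\label{BT}
\end{equation}

We also use three published estimates. The first two are uniform in $y\ge0$.
\begin{enumerate}
\item (Selberg \cite{Sel46}) The number of zeros with $\delta_j\ge y$ and $0<t_j\le T$ is $O(T^{1-y/4}\ln T)$.
\item (Karatsuba \cite{Kar}) For fixed $\theta'$ slightly above $27/82$ there is $c>0$ such that the number of zeros with $\delta_j\ge y$ and $t<t_j\le t+t^{\theta'}$ is $O(t^{\theta'-cy}\ln t)$.
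\item If $X^{\lambda}\le H\le X$ with $\lambda$ fixed, then $\pi(x+H)-\pi(x)\sim H/\ln X$ for all $x\in[X,2X]$ outside a set of measure $o(X)$. This holds for $\lambda>2/15$ (Guth and Maynard \cite{GM}), and for every $\lambda>0$ on the RH (Selberg \cite{Sel43}).
\end{enumerate}

\section{Invariance and its failure}

\subsection{Correlation invariance}

We prove Theorem 1. Take $Z=(\ln T)^{2/\eps}$ and $|K|\le T$. By (\ref{trace}),
\[
\|f-F_Z\|_K^2\ll(\ln T)^{-2}+Z/\Delta+\|b\|_K^2 .
\]
Apply Cauchy's inequality to the sum defining $b$ and integrate. Zeros with $|t_j-K|>2\Delta$ or $|t_j|<\Delta^{1/2}$ can be counted trivially, and we get
\[
\Delta\|b\|_K^2\ll\ln T\Big(\Delta^{1/2}Z\ln T+{\sum_j}'\delta_j^4Z^{2|\delta_j|}\Big),
\]
where the primed sum runs over the remaining zeros. Cover their range by Karatsuba's intervals with $\theta'<\theta$. The number of them with $|\delta_j|\ge y$ is then $O(\Delta T^{-c'y}\ln T)$ for some $c'>0$. Partial summation bounds the primed sum by
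\[
\Delta\ln T\int_0^{1/2}(y^3+y^4\ln Z)Z^{2y}T^{-c'y}dy\ll\Delta(\ln T)^{-3}.
\]
Thus $\|f-F_Z\|_K\ll1/\ln T$, and (\ref{transfer}) gives the theorem.

\subsection{Rate of failure}

We prove Theorem 2. Put
\[
X=\Delta^{1/(1-2\eps)},\qquad V=X/\ln X,\qquad Y=X^{1-\eps}.
\]
Then $\Delta\ln X=o(V)$ and $X=o(\ln T)$. Fix a large constant $L$, and let $S$, $S_u$ and $W$ refer to
\[
S(k)=\sum_{Y<p\le LX}a_p\,\omega_p\,p^{-ik},\qquad|\omega_p|=1 .
\]
We write $\Pr_T$ and $\Ex_T$ when $\omega_p=p^{-iK}$ with $K$ uniform in $[T,2T]$. We write $\Ex$ when the $\omega_p$ are independent and uniform on the circle.

The two averages are compared through moments, as in \cite{Lam}. For any such sum over primes up to $N$, the product $S(k_1)\cdots S(k_m)$ is a Dirichlet polynomial in $K$ of length $N^m$. The mean value theorem \cite{MV} and unique factorization give
\begin{equation}
\Ex_TW^m=\big(1+O(N^m/T)\big)\,\Ex W^m .\label{mom}
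\end{equation}

The central claim is that, for fixed $0<\mu\le L^{2\eps}$,
\begin{equation}
\lim\frac1V\ln\Ex\,e^{\mu VW}=\int_0^L\Psi(\mu y^{-2\eps})\,dy=G\mu^{1/(2\eps)}.\label{free}
\end{equation}
The second equality is a change of variable.

\medskip
\emph{Step 1: the upper bound in (\ref{free}).} Fix $\kappa$ and put $\nu=\mu(1+\kappa^2)V/\kappa$. By (\ref{Gal}),
\[
\mu VW\le\int_0^1\nu\sum_{m\in\mathbb Z}|S_{(m+\xi)\ell}|^2d\xi .
\]
For each $\xi$ the terms are independent, because they involve disjoint sets of primes. H\"older's inequality in $\xi$ therefore gives
\begin{equation}
\ln\Ex\,e^{\mu VW}\le\frac1\ell\int\ln\Ex\,e^{\nu|S_u|^2}du .\label{Holder}
\end{equation}
We linearize the square by a Gaussian integral (the Hubbard--Stratonovich transformation):
\begin{equation}
\Ex\,e^{\nu|S_u|^2}=\frac1{4\pi\nu}\int_{\mathbb C}e^{-|z|^2/4\nu}\prod_{p\text{ in }S_u}I_0(a_p|z|)\,d^2z .\label{HS}
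\end{equation}
Let $S_u$ contain $N_u$ primes, and let $\alpha_u$ be the largest of their $a_p$. Split the Gaussian exponent into the fractions $1/(1+\kappa)$ and $\kappa/(1+\kappa)$. Maximize the first part together with $I_0(\alpha_u|z|)^{N_u}$, and integrate the second. This yields
\begin{equation}
\ln\Ex\,e^{\nu|S_u|^2}\le\ln(1+1/\kappa)+N_u\Psi\big((1+\kappa)\nu\alpha_u^2N_u\big).\label{bin}
\end{equation}
The relevant range of $u$ has length $O(\ln X)$. So the first term contributes $O_\kappa(\Delta\ln X)=o(V)$ to (\ref{Holder}).

For the second term, put $e^u=Xy$ and $N_u=n(y)\,\ell Xy/\ln X$. Since $X/\Delta=X^{2\eps}$,
\[
\frac{N_u\,du}\ell=Vn(y)\,dy,\qquad\nu\alpha_u^2N_u=\mu(1+\kappa^2)\,n(y)\,y^{-2\eps}\cdot\frac{\alpha_u^2(Xy)^{1+2\eps}}{\ln^2X}.
\]
The last fraction is bounded, and it tends to $1$ for fixed $y<L$ whenever $N_u>0$. All the intervals have length $\gg X^{\eps}$, so $n(y)\ll1$ by Brun--Titchmarsh. For $y\asymp1$ their length is $\asymp X^{2\eps}$. Estimate 3, applied on short ranges of $y$ where this length is nearly constant, shows that $n(y)\to1$ in measure on $(0,L)$. This is the only use of $\eps>1/15$ in case (a).

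Since $\Psi(\beta)\le\beta$, the integrand is $O(y^{-2\eps})$, which is integrable. By dominated convergence, the upper limit in (\ref{free}) is at most $G[(1+\kappa)(1+\kappa^2)\mu]^{1/(2\eps)}$. Now let $\kappa\to0$.

\medskip
\emph{Step 2: the lower bound in (\ref{free}).} Let $\varphi\ge0$ be smooth, with compact support in $(0,L)$. Define a Schwartz function $\psi$ by $\hat\psi(\ln y)=\varphi(y)y^\sigma$, and put $\tau(k)=X^{\sigma+ik}\psi(k)/\ln X$. Then
\[
\int\tau S\,dk=\sum_p\varphi\Big(\frac pX\Big)\frac{\ln p}{\ln X}\,\omega_p,\qquad\int|\tau|^2dk=\frac{V^2}{2\pi\Delta}\int\varphi^2y^{2\eps}dy .
\]
Since $S\ll X^{1-\sigma}$, the range $|k|>\Delta$ contributes $o(V)$ to the first integral. Integrate the inequality $q|S|^2\ge\Re(\tau S)-|\tau|^2/4q$, with $q=\mu V/2\pi\Delta$, over $|k|\le\Delta$. We obtain
\[
\mu VW\ge\Re\sum_p\varphi\Big(\frac pX\Big)\frac{\ln p}{\ln X}\,\omega_p-\frac V{4\mu}\int\varphi^2y^{2\eps}dy-o(V).
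\]
By independence and the prime number theorem, the lower limit in (\ref{free}) is at least
\[
\int_0^L\Big[\ln I_0(\varphi(y))-\frac{\varphi(y)^2}{4\mu y^{-2\eps}}\Big]dy .
\]
The pointwise maximizer of the integrand is at most $4\mu y^{-2\eps}$. On compact subintervals of $(0,L)$ it can therefore be approximated boundedly in $L^1$ by admissible $\varphi$. This proves (\ref{free}).

\medskip
\emph{Step 3: the tail of $W$.} By (\ref{BT}), $W\ll_L1$ for every choice of phases. So the Taylor series of $e^{\mu VW}$ can be cut at order $m_0=O(V)$ with error at most $1$. Since $(LX)^{m_0}=e^{O(X)}=T^{o(1)}$, Eq.~(\ref{mom}) shows that (\ref{free}) also holds for $\Ex_T$.

Write $g(\mu)=G\mu^{1/(2\eps)}$, and for $v>0$ define $\mu_v$ by $g'(\mu_v)=v$. If $\mu_v<L^{2\eps}$, then
\begin{equation}
\lim\frac1V\ln{\Pr}_T(W>v)=-J(v),\qquad J(v)=\mu_vv-g(\mu_v)=(1-2\eps)\Big(\frac{2\eps}G\Big)^{\frac{2\eps}{1-2\eps}}v^{\frac1{1-2\eps}}.\label{tail}
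\end{equation}
This is the G\"artner--Ellis argument. The upper bound is Markov's inequality. For the lower bound, weight the measure by $e^{\mu VW}$ with $\mu$ slightly above $\mu_v$. Markov's inequality at exponents on either side of $\mu$ shows that $W$ then concentrates at $g'(\mu)>v$. Removing the weight gives a probability of at least $\exp[V(g(\mu)-\mu g'(\mu)-o(1))]$, and we let $\mu\downarrow\mu_v$.

\medskip
\emph{Step 4: the remaining terms.} Take $\omega_p=p^{-iK}$ and put
\[
U(k)=-\frac1\pi\sum_{n\le Y}a_n\cos(k\ln n),\qquad h(K+k)=-\frac1\pi\Re S(k).
\]
Fix $B>0$ and $0<\eta_1<1$. We claim that, if $L$ is large enough,
\begin{equation}
{\Pr}_T\big(\|f-U-h\|_K>\eta_1\big)\le e^{-BV+o(V)}.\label{rest}
\end{equation}
Use (\ref{trace}) with $Z=(\ln T)^{2/\eps}$. Its first two error terms are $o(1)$. The powers $p^r>Y$ with $r\ge2$ contribute $O(Y^{-\eps})$. There remain the primes in $(LX,Z]$ and the function $b$.

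Let $W'$ be formed from these primes, with their coefficients in $F_Z$. Take $\mu=eB/\eta_1^2$, $\kappa=1$ and $\nu=2\mu V$. For the primes in one sum $S_u$, with $e^u=Xy$, Brun--Titchmarsh gives
\[
\nu\sum a_p^2\ll\mu y^{-2\eps}(1+\ln y).
\]
The left side is therefore at most $\frac12$ when $L$ is large. From (\ref{HS}) and $I_0(x)\le e^{x^2/4}$ we get $\Ex\,e^{\nu|S_u|^2}\le(1-\nu\sum a_p^2)^{-1}$. Then (\ref{Holder}) gives
\[
\ln\Ex\,e^{\mu VW'}\le2\nu\sum_{p>X}a_p^2\ll\mu\Delta=o(V).
\]
Take $m=\lceil BV\rceil$. Since $V=o(\ln T/\ln\ln T)$, we have $Z^m=T^{o(1)}$. By (\ref{mom}),
\[
{\Pr}_T(W'>\eta_1^2)\ll m!\,(\mu V\eta_1^2)^{-m}e^{o(V)}\le e^{-BV+o(V)}.
\]
Outside this event, these primes contribute at most $\eta_1/\sqrt\pi$ to the norm in (\ref{rest}).

In case (b) we have $b=0$. In case (a), put
\[
H=Z\ln T,\qquad y_0=4\big[BV+\ln(H\ln T)\big]/\ln T .
\]
By Selberg's density estimate, the probability that some zero with $|\delta_j|>y_0$ has $|t_j-K|\le H$ is $O(e^{-BV})$. For all other $K$, throughout the window,
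\[
b\ll y_0^2Z^{y_0}\ln T+Z^{1/2}(\ln T)/H=o(1),
\]
because $V=o(\sqrt{\ln T})$. This proves (\ref{rest}).

\medskip
\emph{Step 5: the correlation.} By (\ref{MV}), the auto-correlation of $U$ is $C^\eps(s)+o(1)$. The correlation of $U$ with $h$ has no diagonal term, so it is
\[
O\big((XY)^{1/2-\eps}\Delta^{-1}\ln X\big)=O(\Delta^{-\eps/2}\ln X)=o(1).
\]
For $|s|\le\sqrt\Delta$, the auto-correlation of $h$ is at most $(1+o(1))\|h\|_K^2$ in absolute value, and at $s=0$ it equals $\|h\|_K^2$. Termwise integration gives
\[
\int_{-\Delta}^\Delta S(k)^2dk\ll\Big(\sum_{p\le LX}a_p\Big)^2\Big/\ln Y=o(\Delta),
\]
so $\|h\|_K^2=W/2\pi+o(1)$. Outside the event in (\ref{rest}) we therefore have
\[
D(K,\Delta)=\frac W{2\pi}+O\big(\eta_1(1+W)\big)+o(1),
\]
where the $O$-constant does not depend on $L$.

Choose $B>J(4\pi\eta)$, then $\eta_1$ small, and then $L$ so large that (\ref{rest}) holds and $\mu_{4\pi\eta}<L^{2\eps}$. Up to the event in (\ref{rest}), the event $D>\eta$ lies between two events of the form $W>2\pi\eta\pm O(\eta_1)$. Apply (\ref{tail}) and let $\eta_1\to0$. This gives $\ln\Pr_T(D>\eta)\sim-J(2\pi\eta)V$. Since $V=(1-2\eps)\Delta^{1/(1-2\eps)}/\ln\Delta$, we obtain (\ref{LDP}).

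\subsection{Shortest windows}

We prove Theorem 3, so now $b=0$.

\emph{Convergence.} By (\ref{transfer}), it suffices to show that $\|f-F_{\sqrt\Delta}\|_K\to0$ uniformly for $|K|\le T$. For $|K|\le\Delta^2$ this follows at once from (\ref{trace}). For $|K|>\Delta^2$ take $Z=\Delta\ln^2|K|$. Then
\[
\|f-F_Z\|_K^2\ll\Delta^{-2\eps}(\ln|K|)^{2-4\eps}+o(1).
\]
The coefficients of $F_Z-F_{\sqrt\Delta}$ are bounded by $a_n$ and vanish for $n\le\sqrt\Delta/e$. The terms with $n\le\Delta^{1+\eps}$ have norm $o(1)$ by (\ref{MV}), since $(1+\eps)(1-2\eps)<1$. The other terms have squared norm $O(Q(Z)/\Delta)$ by (\ref{BT}). Altogether, $\|f-F_{\sqrt\Delta}\|_K^2$ is $o(1)$ plus a term of order at most
\[
\Delta^{-2\eps}(\ln T)^{2-4\eps}\quad(\eps<\tfrac12),\qquad\Delta^{-1}\ln\ln T\quad(\eps=\tfrac12),\qquad\Delta^{-1}\quad(\eps>\tfrac12).
\]
This proves the three convergence statements.

\emph{Divergence.} We align the small primes by Dirichlet's theorem, as in classical omega results \cite{Mon77}. Let $\eps\le\frac12$, and now put $X=\frac15\ln T\ln\ln T$, so that $6^{\pi(X)}\le\frac12T^{1/2}$ for large $T$. There is then $K\in[T^{1/2},T/2]$ with $\cos(K\ln p)\ge\frac12$ for all $p\le X$.

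Fix a smooth nonzero $\varphi$ with $0\le\varphi\le1$, supported in $(0,1)$. Define $\psi$ by
\[
\hat\psi(u)=\varphi(\ln X-|u|)\quad(\eps<\tfrac12),\qquad\hat\psi(u)=\varphi(|u|/\ln X)\quad(\eps=\tfrac12).
\]
In both cases $\int|\psi|\ll1$ and $\psi$ decays rapidly. By (\ref{trace}) with $Z=(\ln T)^{2/\eps}$,
\[
-\int_{|k|\le K/2}\psi(k)f(K+k)\,dk\ge\frac1{2\pi}\sum_pa_p\hat\psi(\ln p)-O(1),
\]
where the $O(1)$ includes the higher prime powers. The right side is $\gg X^{1/2-\eps}$ in the first case and $\gg\ln X$ in the second. The sum $\sum_m\|\psi\|_{L^2[m,m+1]}$ is $O(1)$ in the first case and $O(\sqrt{\ln X})$ in the second. By Cauchy's inequality, some unit interval below height $T$ has $\int f^2\gg Q(X)$. A window centered on it has $C^r(0)\gg Q(X)/\Delta$, which proves both divergence statements.

\section{Discussion: Self-duality and the Riemann hypothesis}

The self-duality of \cite{LS} is the reappearance of the zeros in their own correlation (\ref{Ceps}). By Theorem 1 it holds whether or not the RH is true. Ford and Zaharescu \cite{FZ} recover the zeros, and hence a criterion for the RH, by differentiating the limit function repeatedly. Theorem 4 instead reads the RH from the speed of convergence. The reason is that the primes supply no frequency below $\ln2$, while zeros off the line must supply some.

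Let $\eps>\frac12$. The Hadamard product of $\zeta$ and the symmetry $\delta_j\to-\delta_j$ give, unconditionally,
\begin{equation}
f(k)=f_0(k)+\sum_jq_j(k-t_j),\qquad f_0(k)=-\frac1\pi\sum_na_n\cos(k\ln n).\label{split}
\end{equation}
Here $\sum a_n<\infty$, and $q_j=P_\eps-\frac12(P_{\eps-\delta_j}+P_{\eps+\delta_j})$. Thus $q_j(k)\ll1/(1+k^2)$ uniformly in $j$, and
\[
\hat q_j(u)=e^{-\eps|u|}(1-\cosh\delta_ju).
\]

\emph{The RH implies the bound.} Here $f=f_0$, and the diagonal terms cancel $C^\eps(s)$ exactly. The weight $w(x)w(x+s/\Delta)$ is smooth and compactly supported, uniformly in $s$. An off-diagonal frequency $u$ therefore contributes $O(\Delta(\Delta|u|)^{-\alpha})$ times its coefficient. For $1<\alpha<2\eps$ this gives
\[
R\ll\Delta^{1-\alpha}\Big[\Big(\sum_na_n\Big)^2+\sum_{m\ne n}\frac{a_ma_n}{|\ln(m/n)|^\alpha}\Big]\ll\Delta^{1-\alpha}\Big[1+\sum_nn^\alpha a_n^2\Big]\ll\Delta^{1-\alpha}.
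\]

\emph{A small error implies a spectral gap.} Suppose that $\sup_{|s|\le\Delta}|R(s;0,\Delta)|\to0$ along some sequence $\Delta\to\infty$. We shall deduce the RH. Let $\phi$ be a real, even Schwartz function with $\hat\phi=1$ on $[-\frac14,\frac14]$ and $\hat\phi=0$ outside $[-\frac12,\frac12]$. With norms in $L^2(\mathbb R)$,
\[
\int(\phi*\phi)(s)\,R(s;0,\Delta)\,ds=\|\phi*(w_\Delta f)\|^2-\frac1{2\pi^2}\sum_na_n^2\,\|\phi*(w_\Delta e^{ik\ln n})\|^2 .
\]
The left side tends to zero. Indeed, the range $|s|>\Delta$ is negligible because $R\ll\Delta\ln^2\Delta$ and $\phi*\phi$ decays rapidly. The sum over $n$ tends to zero by Plancherel's theorem, because $\ln n\ge\ln2>\frac12$ and $\hat w$ decays rapidly. Hence $\|\phi*(w_\Delta f)\|\to0$.

Since $\phi*(w_\Delta f)\to\phi*f$ pointwise, Fatou's lemma gives $\phi*f=0$. Also $\phi*f_0=0$. Therefore
\begin{equation}
\phi*(f-f_0)=0 .\label{gap}
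\end{equation}

\emph{The spectral gap implies the RH.} We divide by $\cosh(u/2)$ to gain positivity, a device from the discriminant bounds of Odlyzko and Poitou \cite{Poi}. Let $\Phi\ge0$ be a nonzero even Schwartz function with $\hat\Phi$ supported in $[-\frac14,\frac14]$. Define $\psi$ and $m_j$ by
\[
\hat\psi(u)=\frac{e^{\eps|u|}\hat\Phi(u)}{\cosh(u/2)},\qquad\hat m_j(u)=\hat\Phi(u)\,\frac{\cosh\delta_ju-1}{u^2\cosh(u/2)}=\hat\Phi(u)\int_0^{|\delta_j|}(|\delta_j|-y)\frac{\cosh yu}{\cosh(u/2)}\,dy .
\]
Then $\psi\ll1/(1+k^2)$, $\psi*\phi=\psi$ and $\psi*q_j=m_j''$. Moreover $m_j$, $m_j'$ and $m_j''$ are $O(\delta_j^2/(1+k^2))$.

For $0\le y<\frac12$, the ratio $\cosh yu/\cosh(u/2)$ is the Fourier transform of the positive function
\[
\frac{2\cos\pi y\,\cosh\pi k}{\cosh2\pi k+\cos2\pi y}.
\]
Hence $m_j>0$ everywhere if $\delta_j\ne0$, while $m_j=0$ if $\delta_j=0$. Put
\[
M(k)=\sum_jm_j(k-t_j)\ge0 .
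\]
Convolve (\ref{gap}) with $\psi$ and use (\ref{split}). All sums and integrals converge absolutely, and the result is $M''=0$. A nonnegative affine function on the line is constant. By Selberg's density estimate,
\[
\int_0^TM(k)\,dk\ll\sum_{|t_j|\le2T}\delta_j^2+\ln T\ll\frac T{\ln T},
\]
so the constant is zero. Every $\delta_j$ therefore vanishes, and Theorem 4 is proved.

\section{Conclusion}

The correlations of Lu and Sridhar converge, without any hypothesis, in all sufficiently long windows and at all lags. In very short windows they fail at the rate (\ref{LDP}). The proof traces the failures to the primes of size about $\Delta^{1/(1-2\eps)}$. At $\eps=\frac12$, where on the RH $f$ is a rescaled form of the fluctuating time delay studied in \cite{WJ}, the required averaging length has order $\ln\ln T$. For $\eps>\frac12$, the speed of convergence decides the RH.

Two questions remain open. We have not closed the gap between the two exponents in Theorem 3(a). For $\eps\le1/15$ we obtain the constant $A$ only on the RH, because our proof needs primes in almost all intervals of length $X^{2\eps}$.

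\end{document}
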